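\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\title{The generalized Goresky-Klapper problem with exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $p\gg n^{3/2}\log^4 n$ the only permutations $f(x)=Ax^k$ mod $p$ that send some residue class mod $n$ into a single residue class mod $n$ are $\pm x$ and, for odd $n$, $\pm x^{(p+1)/2}$. This was known for $p\gg n^{92/3}$ and conjectured for $p>2n^2$. For certain classes, including the multiples of $n$, we reduce the exponent to $4/3+\ve$, and under GRH to the essentially optimal $1+\ve$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $I=\{1,2,\ldots,p-1\}$. Integers $A$ and $k$ with
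$$ p\nmid A,\qquad 1\leq k<p-1,\qquad \gcd(k,p-1)=1 $$
define a permutation of $I$,
$$ f(x)=Ax^k \text{ mod } p. $$
Goresky and Klapper \cite{GK} conjectured that for $p>13$ only the identity among these maps preserves the even residues. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP} confirmed this for large $p$, and Cochrane and Konyagin \cite{CK} completed the proof.

Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson \cite{PartI} replaced parity by a modulus $2\leq n<p$. Put
$$ I_i=\{x\in I\;:\;x\equiv i \text{ mod } n\},\qquad i=0,\ldots,n-1. $$
In their terminology $f$ is of {\bf Type (iii)} if $f(I_i)\subseteq I_j$ for some $i,j$. The maps $\pm x$ are always of this type, and so are $\pm x^{(p+1)/2}$ when $n$ is odd and $p\equiv 1$ mod $4$. We call these the \emph{standard} maps. The main result of \cite[Theorem 1.2]{PartI} is that every Type (iii) map is standard when
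\begin{equation}\label{old}
p\geq 9\cdot 10^{34}\,n^{92/3}.
\end{equation}
Let $K(n)$ be the least integer such that this conclusion holds for all primes $p>K(n)$. On the basis of computations, \cite[Conjecture 2.1]{PartI} proposes that $K(n)\leq 2n^2$.

The proof of \eqref{old} rests on the Cochrane-Pinner bound \cite{CP} for binomial exponential sums. That bound has since been improved for various ranges of $k$ by Shparlinski and Voloch \cite{SV} and Shparlinski and Wang \cite{SW}, and the sequel \cite{PartII} treats the question of when $f(I_i)$ meets every class. We know of no published improvement of \eqref{old} valid for all $k$. Even the Kloosterman sum bound, for $k=-1$, leads only to a condition $p\gg n^2$ in \cite[Theorem 1.5]{PartI}. We go below $n^2$ for every $k$.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ such that every Type (iii) map is standard once
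$$ p\geq c_0\,n^{3/2}\log^4 n. $$
In particular $K(n)\leq 2n^2$ for all sufficiently large $n$.
\end{theorem}

Our bound actually depends on the class. Define the \emph{height} of $I_i$ by
$$ h(i)=\min\{\max(|q|,|e|)\;:\;(q,e)\in\Z^2\setminus\{(0,0)\},\;\; qi\equiv ep \text{ mod } n\}. $$
The box principle gives $h(i)\leq\sqrt n$. We have $h(0)=1$, and $h(i)\leq 2$ when $2i\equiv p$ mod $n$.

\begin{theorem}\label{height}
Let $\ve>0$ and $p>p_0(\ve)$. Suppose that $f(I_i)\subseteq I_j$, and put $h=\min\{h(i),h(j)\}$. Then $f$ is standard in each of the following cases.

(a) $p\geq n^{4/3+\ve}$ and $p\geq nh\log^4p$.

(b) $p\geq (nh)^{1+\ve}$, and GRH holds for Dirichlet $L$-functions.
\end{theorem}

When $h$ is bounded, (b) asks only for $p\gg n^{1+\ve}$. The exponent $1$ is best possible, since \cite[Theorem 2.2]{PartI} produces nonstandard maps fixing $I_0$ with $p\gg n\log n$. A proof of GRH has recently been announced, see \cite{Liu}. We keep it as a hypothesis, and use it only in (b).

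For general classes we do not determine the order of $K(n)$, and we have not computed $c_0$. The next two examples show what stands in the way of a smaller exponent. The first is a variant of the constructions in \cite[Section 2]{PartI}.

\begin{example}\label{runs}
Suppose that $p\equiv1$ mod $4$ and that the Legendre symbol is constant on $m\geq2$ consecutive elements of $I$. Then $x^{(p+1)/2}$ is of Type (iii) for every $n$ with $2p/(m-1)\leq n<p$.
\end{example}

Taking $n$ even, we see that a bound $K(n)\ll n^{\theta}$ gives $m\ll p^{1-1/\theta}$. Thus any $\theta<4/3$ would improve the exponent in Burgess's bound $m\ll p^{1/4}\log p$ \cite{Burgess}. Between $4/3$ and $3/2$ the multiplicative relations on which our proof depends disappear.

\begin{example}\label{sidon}
If $p=o(n^{3/2})$, then for all but $o(n)$ of the classes $I_i$ the congruence $x_1x_2\equiv x_3x_4$ mod $p$ has only the solutions $\{x_1,x_2\}=\{x_3,x_4\}$ in $I_i$.
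\end{example}

We use no new exponential sum estimate. Since $x^k$ is multiplicative, a set $S$ has about as many dilates inside $I_i$ as $S^k$ has inside $I_j$. In Section \ref{dilates} we describe the sets having many dilates in a class. In Section \ref{chains} we deduce that $x^k$ is essentially affine along certain progressions, and then that it is linear there up to sign. This forces
$$ d:=\gcd(k-1,p-1) $$
to be very large (Section \ref{large}), and large $d$ is handled by character sums (Section \ref{finish}). The theorems are proved in Section \ref{proofs} and the examples in Section \ref{examples}.

Converting multiplicative congruences in short intervals into equations is a familiar device, see Ayyad, Cochrane and Zheng \cite{ACZ} and Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS}. Garaev and Konyagin \cite{GaKo} studied the related problem of writing a progression mod $p$ as a product set. Treating large $d$ through the linear maps $Cx$ with $C\equiv Ax^{k-1}$ follows \cite[Section 4]{PartI}.

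\section{Dilates inside a residue class}\label{dilates}

Throughout we write
$$ N=p/n, $$
and $N$ will be large. Each class $I_i$ is a progression with $N+O(1)$ terms and fewer than $N$ steps. Implied constants are absolute until Section \ref{finish}.

\begin{lemma}\label{line}
There is an absolute constant $c_1$ with the following property. Suppose that $p\nmid\rho$ and that there are $M\geq c_1(1+N/n)$ pairs $(x,y)\in I_i\times I_j$ with $y\equiv\rho x$ mod $p$. Then there are coprime integers $a$ and $b>0$ with
$$ b\rho\equiv a \text{ mod } p,\qquad \max(|a|,b)\leq \frac{N}{M-1}\leq\frac n4, $$
such that $by-ax$ takes the same value at all of these pairs.
\end{lemma}

\begin{proof}
Let $(b,a)$ be a nonzero vector of least sup norm $w$ in the lattice $a\equiv\rho b$ mod $p$. Since $w\leq\sqrt p$, we have $\gcd(a,b)=1$ and may take $b>0$. The lattice has determinant $p$, so it has $O(1+N/w+N^2/p)$ points in $[-N,N]^2$. Subtracting one of our pairs from each of them and dividing by $n$ gives $M$ such points. As $N^2/p=N/n$, a large enough $c_1$ ensures that $M\ll N/w$, and that $w$ and $N/(M-1)$ are at most $n/4$.

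Now $by-ax=ep$ with $|e|<n/2$, and $ep\equiv bj-ai$ mod $n$ determines $e$. Hence the pairs differ by multiples of $n(b,a)$, and $(M-1)nw<p$.
\end{proof}

Fix a class $J=I_i$, viewed also as a subset of $\Z_p^*$, the group of nonzero residues mod $p$. For $S\subseteq\Z_p^*$ put
$$ R(S)=|\{\lambda\in\Z_p^*\;:\;\lambda S\subseteq J\}|. $$
This is unchanged when $S$ or $J$ is dilated. Call $S$ \emph{rich} if $|S|\geq2$ and $R(S)\geq c_1(1+N/n)$. A finite set $V$ of integers is \emph{primitive} if its greatest common divisor is $1$, and $\|V\|$ is the largest absolute value of its elements. We regard sets as ordered, and dilations act term by term.

\begin{lemma}\label{rich}
A rich set $S$ is a dilate mod $p$ of a primitive set $V$ with $\|V\|\leq N/(R(S)-1)\leq n/4$.
\end{lemma}

\begin{proof}
Consider the $R(S)$ dilates of $S$ in $J$ as integer points $(x_0,\ldots,x_m)$. By Lemma \ref{line} each $x_a$ is an affine function of $x_0$, so the points lie on a line. Let $V$ be a primitive vector in its direction. The points differ by integer multiples of $nV$, whence $(R(S)-1)n\|V\|<p$. The difference of two of them is a nonzero dilate mod $p$ of both $S$ and $V$.
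\end{proof}

A \emph{model} of $J$ is a progression of integers
$$ P=\{(qx-ep)/n\;:\;x\in J\},\qquad 1\leq q<p,\qquad qi\equiv ep \text{ mod } n, $$
whose terms are coprime to its difference $q$. Its \emph{height} is $H=\max(q,|e|)$. Modulo $p$ it is a dilate of $J$. Its terms lie between $-eN$ and $(q-e)N$, so they are at most $2HN$ in absolute value. A model is determined by $\xi=ep/q$, since $q$ is the denominator of $(x-\xi)/n$.

A pair $(q,e)$ attaining $h(i)$ has $q\neq0$, and with $q>0$ it gives a model. Indeed a prime dividing both $q$ and $(qx-ep)/n$ would divide $e$ and could be cancelled. Distinct solutions $(q,e)$ are at least $h(i)$ apart, so $J$ has only $O(1)$ models of height $O(h(i))$.

\begin{lemma}\label{model}
Let $V$ be primitive, with $|V|\geq2$, $\|V\|\leq n/4$ and $R(V)>0$. Exactly one model $P$ of $J$ contains an integer multiple $\mu V$ of $V$. Its height is at most $2\|V\|$, and the elements of $V$ lie in a single reduced class modulo its difference $q$. Every dilate of $V$ mod $p$ that lies in $P$ is an integer multiple of $V$.
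\end{lemma}

\begin{proof}
Write $V=\{v_0,\ldots,v_m\}$ and suppose that $x_a\in J$ and $x_a\equiv\lambda v_a$ mod $p$ for all $a$. Then $v_1x_0-v_0x_1=e_1p$ with $|e_1|<2\|V\|\leq n/2$, and reduction mod $n$ shows that $e_1$ is independent of $\lambda$. The integer
$$ (v_a-v_0)(x_1-x_0)-(v_1-v_0)(x_a-x_0) $$
is divisible by $np$ and smaller than $4\|V\|p\leq np$ in absolute value, so it is zero. Hence for all $a$
$$ x_a-\xi=\theta v_a,\qquad \theta=\frac{x_1-x_0}{v_1-v_0},\qquad \xi=\frac{e_1p}{v_1-v_0}. $$
Let $q$ be the denominator of $(x_0-\xi)/n=v_0(x_1-x_0)/(n(v_1-v_0))$. Then $q\mid v_1-v_0$, and the integer $q\xi$ equals $ep$ for an integer $e$ with $|e|\leq|e_1|$. This gives a model $P$, independent of $\lambda$, of height at most $2\|V\|$. The term of $P$ corresponding to $x_a$ is $\mu v_a$ with $\mu=q\theta/n$, and $\mu$ is an integer because $V$ is primitive. Since the $\mu v_a$ lie in one reduced class mod $q$, so do the $v_a$. Finally, a model with parameter $\xi'$ containing a multiple of $V$ yields $x_a\in J$ with $x_a-\xi'$ proportional to $v_a$, and this forces $\xi'=\xi$.
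\end{proof}

We say that $V$ \emph{belongs to} $P$. In that case $R(V)$ counts the integers $\mu$ with $\mu V\subseteq P$, and these form a progression with difference $q$. Counting multiples of $\|V\|$ in $P$ gives
\begin{equation}\label{upper}
R(V)\leq N/\|V\|+1.
\end{equation}
If $W\subseteq V$ has $|W|\geq2$ and greatest common divisor $g$, then $W/g$ also belongs to $P$. Its progression of multipliers contains each $g\mu$, so $R(W)\geq g(R(V)-1)+1$. Therefore
\begin{equation}\label{prim}
R(W)<2R(V)-1\quad\Longrightarrow\quad W \text{ is primitive}.
\end{equation}
Note also that if $v$ lies between two elements of $V$ and in their class mod $q$, then $\mu V\subseteq P$ implies $\mu v\in P$. We refer to this as \emph{convexity}.

\section{Type (iii) maps on chains}\label{chains}

In this section and the next we assume that $p$ is large and that
\begin{equation}\label{assume}
f(I_i)\subseteq I_j,\qquad n\geq p^{1/31},\qquad N\geq h\log^4p,
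\end{equation}
where $h=\min\{h(i),h(j)\}\leq\sqrt n$. Every $o(\cdot)$ is uniform as $p\to\infty$.

Write $J=I_i$ and $J'=I_j$, with counting functions $R$ and $R'$. The sizes of $J$ and $J'$ differ by at most one, so $f(J)$ and $J'$ differ in at most one element. We use only this consequence of the inclusion, and so we may interchange $(f,J,J')$ with $(f^{-1},J',J)$. Since $f(\lambda s)\equiv f(\lambda)s^k$ mod $p$, we have
\begin{equation}\label{transfer}
|R(S)-R'(S^k)|\leq|S|,\qquad S^k:=\{s^k:s\in S\}.
\end{equation}
If $P$ and $P'$ are models of $J$ and $J'$, then $f$ induces an injection $F$ into $P'$, defined on all but at most one term of $P$. It satisfies
\begin{equation}\label{F}
F(y)\equiv By^k \text{ mod } p,
\end{equation}
where $B$ depends only on $f$, $n$ and the two models.

Put
$$ T=\min\left\{(hN)^{1/2}(\log p)^{-2/3},\;n^{0.95}\right\},\qquad \Delta=T^2/N. $$
From \eqref{assume} we obtain
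\begin{equation}\label{sizes}
T\geq h(\log p)^{4/3},\quad \Delta\leq h(\log p)^{-4/3},\quad 1+\frac Nn=o\Big(\frac NT\Big),\quad T^2\leq hN=o(p).
\end{equation}
Thus any set of two or more elements with $\gg N/T$ dilates in $J$ or $J'$ is rich. Also, two fractions that are congruent mod $p$ and have numerators and denominators $O(T)$ are equal.

Let $P$ be a model of $J$ with difference $q$ and height $H\leq300h$. For a reduced class $u$ mod $q$ define the \emph{chain}
$$ \mathscr C_u=\{s\in\Z\;:\;100H\leq s\leq2T,\;\; s\equiv u \text{ mod } q\}. $$
Consecutive elements of a chain are coprime, and elements two apart have greatest common divisor at most $2$. Hence, given integers $m,m'\geq2$, any four consecutive elements include
\begin{enumerate}
\item[(A)] one that is divisible by neither $m$ nor $m'$, and
\item[(B)] two that are coprime and not divisible by $m$.
\end{enumerate}
If (A) failed, multiples of $m$ and $m'$ would alternate, giving $m=m'=2$ and two consecutive even elements. For (B), either two consecutive elements are not divisible by $m$, or the multiples of $m$ alternate, in which case $m=2$ and the other two elements are coprime.

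\begin{lemma}\label{lift}
For each $u$ there are a model $P'$ of $J'$ of height at most $300H$, with difference $q'$ say, and an injection $\psi=\psi_u:\mathscr C_u\to\Z\setminus\{0\}$ with the following properties.

(a) $\psi(s)\equiv\kappa_us^k$ mod $p$ for a constant $\kappa_u\not\equiv0$.

(b) Each pair $\{\psi(s),\psi(s+q)\}$ is primitive and belongs to $P'$. In particular all values of $\psi$ lie in one reduced class mod $q'$.

(c) For all but at most three multiples $y$ of $s$ in $P$, the value $F(y)\in P'$ is defined and divisible by $\psi(s)$.

(d) $|\psi(s)|\leq s+O(\Delta)$.
\end{lemma}

\begin{proof}
Let $s\in\mathscr C_u$. There are $N/s+O(1)$ multiples $\lambda s$ in $P$, spaced $s$ steps apart, and $|\lambda|\leq2HN/s\leq N/50$. The numbers $\lambda(s\pm q)$ lie $|\lambda|$ steps from $\lambda s$ in opposite directions. So at least one of them is in $P$, and both are unless $\lambda s$ is within $N/50$ steps of an end. Together with \eqref{upper} this gives
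\begin{equation}\label{triple}
R(\{s-q,s,s+q\})\geq0.96\frac Ns-O(1),\qquad R(\{s,s\pm q\})\leq\frac Ns+1.
\end{equation}
By \eqref{transfer} and Lemma \ref{rich}, $\{s-q,s,s+q\}^k$ is a dilate of a primitive set $\{v_-,v,v_+\}$ of norm at most $1.1s$. By \eqref{transfer}, \eqref{triple} and \eqref{prim}, both pairs $\{v,v_\pm\}$ are primitive.

The triples for $s$ and $s+q$ each contain a primitive pair representing $((s+q)/s)^k$, and these pairs agree up to a common sign. Choosing signs successively we obtain $\psi(s)=v$ satisfying (a), and (a) makes $\psi$ injective. Successive triples share a pair, so they all belong to the same model $P'$. The first triple shows that its height is at most $2.2\cdot101H$. This proves (b).

Given $\lambda s\in P$, choose the sign so that $\lambda(s\pm q)\in P$. With at most three exceptional $\lambda$, the map $F$ is defined at both points. Their images form a dilate of $\{v,v_\pm\}$ in $P'$, hence an integer multiple of it by Lemma \ref{model}. This proves (c). Counting multiples now gives $N/s-O(1)\leq N/|\psi(s)|+1$, so $|\psi(s)|\leq s+O(s^2/N)$.
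\end{proof}

Call the class $u$ \emph{regular} if there are rationals $\gamma_u>0$ and $\delta_u$, and an integer $m_u\geq2$, such that
\begin{equation}\label{regular}
\psi_u(s)=\pm\gamma_u(s+\delta_u)
\end{equation}
for all but $c_2$ of the $s\in\mathscr C_u$ with $s\leq T$ and $m_u\nmid s$. Here the sign may depend on $s$, and $c_2$ is a sufficiently large absolute constant. We fix such data for each regular class, and call $s\in\mathscr C_u$ \emph{good} if $s\leq T$, $m_u\nmid s$ and \eqref{regular} holds.

\begin{lemma}\label{affine}
After interchanging $J$ and $J'$ if necessary, there is a model $P$ of $J$ of height at most $300h$ for which all but $O(q(\log p)^{-4/3})$ reduced classes mod $q$ are regular.
\end{lemma}

\begin{proof}
\noindent{\bf A model far from zero.} Suppose first that $J$ or $J'$ has a model $P$ of height $H\leq300h$ with $|e|\geq2q$. We may assume that it is a model of $J$. Its terms all have the same sign, and their absolute values run from $\alpha$ to $\beta$, say, where $\alpha\geq HN/2$. A set $S$ of positive integers belonging to $P$ has
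$$ R(S)=\frac1q\left(\frac{\beta}{\max S}-\frac{\alpha}{\min S}\right)+O(1). $$
Let $s$ and $s+q$ lie in $\mathscr C_u$. Adjoining either $s-q$ or $s+2q$ to $\{s,s+q\}$ therefore lowers $R$ by
\begin{equation}\label{drop}
\gg hN/T^2\geq(\log p)^{4/3}.
\end{equation}

We claim that $\psi(s+q)-\psi(s)=\pm q'$. If not, there is an integer $v$ strictly between $\psi(s)$ and $\psi(s+q)$ in their class mod $q'$. By convexity $p\nmid v$, and adjoining $v$ to this pair does not change $R'$. Choosing $z$ with $\kappa_uz^k\equiv v$ mod $p$, we get from \eqref{transfer}
$$ R(\{s,s+q,z\})\geq R(\{s,s+q\})-5. $$
So $\{s,s+q,z\}$ is rich and is a dilate of a primitive triple. By \eqref{prim} the first two entries of that triple are coprime, and we may take it to be $\{s,s+q,w\}$. It belongs to $P$, so $w\equiv s$ mod $q$, and thus $w\leq s-q$ or $w\geq s+2q$. By convexity this contradicts \eqref{drop}.

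Since $\psi$ is injective, the sign in $\pm q'$ is the same all along the chain. Hence $\psi$ is affine, and every class is regular with $m_u=p$.

\vspace{1ex}
\noindent{\bf All models near zero.} Otherwise every model of $J$ or $J'$ of height at most $300h$ has difference greater than $h/2$. We may assume that $J$ has a model $P$ of height $h$. Fix $u$, take $P'$ and $\psi$ from Lemma \ref{lift}, and let $v$ be the class of the values of $\psi$ mod $q'$. We have $q\asymp q'\asymp h$.

We first find a lower bound to match Lemma \ref{lift}(d). Apply that lemma to $f^{-1}$ and $P'$. For $\sigma=\pm1$ it gives a function $\psi^\sigma$ on the chain of the class $\sigma v$ mod $q'$. The values of $\psi$ are distinct and congruent mod $q'$, so only $O(1)$ of them are $O(h)$. Thus, after discarding $O(1)$ of the $s\in\mathscr C_u$ with $s\leq T$, each $|\psi(s)|$ lies in the domain of $\psi^\sigma$, where $\sigma$ is the sign of $\psi(s)$.

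By Lemma \ref{lift}(a), the fraction $\psi^\sigma(|\psi(s)|)/s$ mod $p$ depends only on $\sigma$. So does its value as a rational number. Let $m^\sigma$ be its denominator, with $m^\sigma=1$ if the sign $\sigma$ does not occur. Every remaining $s$ is divisible by the corresponding $m^\sigma$, so by (A) at least one of $m^+$ and $m^-$ is $1$. Let $m_u$ be the other, or $m_u=p$ if both are $1$. Call the remaining $s$ with $m_u\nmid s$ \emph{tight}. For tight $s$ our fraction is a nonzero integer, so
$$ s\leq\big|\psi^\sigma(|\psi(s)|)\big|\leq|\psi(s)|+O(\Delta). $$
Hence
\begin{equation}\label{tight}
|\psi(s)|=s+O(\Delta)\qquad\text{for all tight } s.
\end{equation}

Successive tight elements differ by $O(q)$. Among three successive ones there are two, $s_1<s_2$, at which $\psi$ has the same sign. Write $s_2-s_1=aq$ and $|\psi(s_2)|-|\psi(s_1)|=bq'$, where $a$ and $b$ are integers and $1\leq a\ll1$. Put $\gamma=bq'/(aq)$. Then $\gamma q=q+O(\Delta)$ by \eqref{tight}, and in particular $\gamma>0$. For successive tight $s$ and $s'$ consider the integer
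$$ D=a\big(|\psi(s')|-|\psi(s)|-\gamma(s'-s)\big). $$
We have $D\ll\Delta=o(q')$, and $D\equiv0$ or $\pm2av$ mod $q'$. If every $D$ vanishes, then $|\psi(s)|-\gamma s$ is constant on the tight elements and $u$ is regular. Otherwise $2av$ is congruent mod $q'$ to a nonzero integer of size $O(\Delta)$. There are $O(1)$ choices for $P'$ and $a$, so this leaves $O(\Delta)$ pairs $(P',v)$.

Each pair $(P',v)$ arises from $O(1)$ classes $u$. For if $s$ is the least element of $\mathscr C_u$, then $\psi(s)$ and $\psi(s+q)$ are $O(h)$ and congruent to $v$ mod $q'$. So there are $O(1)$ possibilities for them, and their ratio determines $(1+q/s)^k$ mod $p$ and hence $s$. The number of irregular classes is therefore $O(\Delta)=O(q(\log p)^{-4/3})$.
\end{proof}

From now on $P$ is the model in Lemma \ref{affine}. Call a regular class \emph{linear} if $\psi_u(s)=\pm s$ for all of its good elements.

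\begin{lemma}\label{linear}
All but $o(\varphi(q))$ reduced classes mod $q$ are linear.
\end{lemma}

\begin{proof}
At least $(\log p)^{6/5}$ primes $\ell\leq(\log p)^{5/4}$ do not divide $q$. Choose one that equals $m_u$ for at most $\varphi(q)(\log p)^{-6/5}$ regular classes $u$. Call $u$ \emph{bad} if it is irregular or $m_u=\ell$. Since $q/\varphi(q)\ll\log\log p$, there are $O(\varphi(q)(\log p)^{-6/5})$ bad classes.

Suppose that neither $u$ nor $\ell u$ is bad. By \eqref{sizes} the chain $\mathscr C_u$ has $\gg(\log p)^{1/12}$ elements $s\leq T/\ell$, and for these $\ell s\in\mathscr C_{\ell u}$. The condition $m_{\ell u}\mid\ell s$ says that $s$ is divisible by $m_{\ell u}/\gcd(m_{\ell u},\ell)\geq2$. So by (A) there are at least three $s$ for which $s$ and $\ell s$ are both good. The ratio $\psi_{\ell u}(\ell s)/\psi_u(s)$ is constant mod $p$, and hence is a constant rational number $\rho$. Thus
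$$ \gamma_{\ell u}^2(\ell s+\delta_{\ell u})^2=\rho^2\gamma_u^2(s+\delta_u)^2 $$
for three values of $s$, and so identically in $s$. Comparing roots gives
\begin{equation}\label{double}
\delta_{\ell u}=\ell\delta_u.
\end{equation}

For any regular class, solving \eqref{regular} at two good elements expresses $\delta_u$ as a ratio of two integers of size $O(T^2)$. Hence either $\delta_u=0$ or $1/p<|\delta_u|<p$. Multiplication by $\ell$ permutes the reduced classes. So for all but $O(\varphi(q)(\log p)^{-1/5})$ classes $u$, none of the classes $\ell^au$ with $0\leq a\leq\lceil3\log p\rceil$ is bad. Since $\ell^{3\log p}>p^2$, iterating \eqref{double} shows that $\delta_u=0$ for such $u$.

By (B) there are two coprime good elements, so $\psi_u(s)=\pm\gamma_us$ makes $\gamma_u$ a positive integer. Lemma \ref{lift}(d) gives $\gamma_u\leq1+o(1)$, and so $\gamma_u=1$.
\end{proof}

\section{Type (iii) maps have large $d$}\label{large}

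\begin{theorem}\label{coset}
Assume \eqref{assume}, with $p$ large. Then $I_i$ and $I_j$ both have models of height at most $300h$, and one of them contains at least $Np^{-o(1)}$ elements at which $x^{k-1}$ mod $p$ takes the same value.
\end{theorem}

\begin{proof}
One of the classes has a model of height $h$, and Lemma \ref{lift} supplies a model of the other. Replacing $k$ by its inverse mod $p-1$ does not change the sets on which $x^{k-1}$ is constant, so the interchange in Lemma \ref{affine} is harmless. We shall construct many terms $y$ of $P$ that are essentially products of good elements, and show that $y^{k-1}$ takes few values on them.

\vspace{1ex}
\noindent{\bf Parameters.} Put $X=hN$, and let $t\geq2$ be the least integer with $X^{1/t}\leq n^{0.9}$. Then $t\leq35$. Choose a prime $r\nmid q$ between $\log^2p$ and $2\log^2p$, and put $Y=(X/r)^{1/t}$. We claim that
\begin{equation}\label{Y}
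Y=o(T),\qquad Y/h\to\infty.
\end{equation}
The first statement holds because $Y\leq\min\{X^{1/2}/\log p,\;n^{0.9}\}$. For the second, if $t=2$ then $Y/h=(N/(hr))^{1/2}\gg\log p$. If $t\geq3$ then $X^{1/t}>n^{0.9(t-1)/t}\geq n^{0.6}$, while $h\leq n^{1/2}$.

One end of $P$ has absolute value at least $HN/2-q$. Let $P^\circ$ consist of the terms between $N/8$ and $N/4$ steps from that end. They have a common sign $\sigma$ and absolute values $\asymp X$.

\vspace{1ex}
\noindent{\bf Products of good elements.} We consider terms
\begin{equation}\label{product}
y=\sigma rs_1s_2\cdots s_t\in P^\circ,
\end{equation}
where the $s_a$ are good elements of linear classes, $s_1,\ldots,s_{t-1}\in[Y,2Y]$ and $s_t\asymp Y$.

Given $s_1,\ldots,s_{t-2}$, the class of $s_t$ mod $q$ is determined by that of $s_{t-1}$, through a permutation of the reduced classes. By Lemma \ref{linear} there are thus $\gg(Y\varphi(q)/q)^{t-1}$ choices of $s_1,\ldots,s_{t-1}$ for which this last class is linear as well. For each choice, $P^\circ$ contains $\gg N/(rY^{t-1})=Y/h$ multiples of $rs_1\cdots s_{t-1}$. Their cofactors $s_t\asymp Y$ are consecutive elements of a chain, so $\gg Y/h$ of them are good.

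By (B) we can attach to each good $s\asymp Y$ a primitive set $S(s)$, consisting of $s$ and at most two other good elements of its chain within $O(q)$ of $s$. Given \eqref{product}, form the product set
$$ G=\sigma r\,S(s_2)\cdots S(s_t), $$
whose greatest common divisor is $r$. For $\lambda\in G$ we have $\lambda s_1\equiv y$ mod $q$ and $\lambda s_1-y\ll Xq/Y=o(qN)$. Hence $\lambda s_1\in P$.

Discard the tuple $(s_1,\ldots,s_t)$ if some $\lambda s_1$ is one of the exceptional multiples of $s_1$ in Lemma \ref{lift}(c). For given $s_1,\ldots,s_{t-1}$ this removes $O(1)$ values of $s_t$. By \eqref{Y} the number of tuples left is
$$ \gg(Y\varphi(q)/q)^{t-1}\,Y/h=Np^{-o(1)}. $$
By the divisor bound they give at least $Np^{-o(1)}$ distinct $y$.

\vspace{1ex}
\noindent{\bf The values of $y^{k-1}$.} Take one of these tuples, and let $P'$ be the model attached to the class of $s_1$ in Lemma \ref{lift}. Since $\psi(s_1)=\pm s_1$, for each $\lambda\in G$ we have $F(\lambda s_1)=\mu(\lambda)s_1$ with an integer $\mu(\lambda)\ll X/Y$. By \eqref{F},
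$$ \mu(\lambda)\equiv B\lambda(\lambda s_1)^{k-1} \text{ mod } p. $$
Lemma \ref{lift}(a) shows that good elements $s,s'$ of the same linear class satisfy $(s')^{k-1}\equiv\pm s^{k-1}$ mod $p$. So if $\lambda'\in G$ is obtained from $\lambda$ by changing one factor from $s$ to $s'$, then
$$ s\mu(\lambda')\equiv\pm s'\mu(\lambda) \text{ mod } p. $$
Both sides are $O(X)=o(p)$, so this is an equality. It follows that $|\mu(\lambda)/\lambda|$ has a constant value $c$ on $G$, and $c\ll1$ because $|\lambda|\asymp X/Y$. Since $c\lambda$ is an integer for every $\lambda\in G$, so is $cr$.

Thus $By^{k-1}\equiv\pm c$ mod $p$, with $O(r)$ possibilities for $c$. There are $O(1)$ possibilities for $P'$, and hence for $B$. So $y^{k-1}$ mod $p$ takes $O(\log^2p)$ values on our $Np^{-o(1)}$ terms. As $P$ is a dilate of $J$ mod $p$, the theorem follows.
\end{proof}

\section{Type (iii) intersections for large $d$}\label{finish}

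Put $L=(p-1)/d$, so that $Ax^{k-1}$ takes exactly $L$ values mod $p$. Let $0<\eta\leq1/31$. We say that a class is \emph{$\eta$-uniform} if
$$ \Big|\sum_{x\in Q}\chi(x)\Big|\leq Np^{-\eta} $$
for every progression $Q$ contained in it and every nonprincipal character $\chi$ mod $p$. Taking $|Q|=1$ shows that then $N\geq p^\eta$. Summing over the characters with $\chi^L$ principal, we find for each value $C$ of $Ax^{k-1}$ that
\begin{equation}\label{equi}
\left|\,|\{x\in Q\;:\;Ax^{k-1}\equiv C \text{ mod } p\}|-\frac{|Q|}{L}\right|\leq Np^{-\eta}.
\end{equation}

\begin{theorem}\label{bigd}
Suppose that $p$ is large in terms of $\eta$, that $n\geq p^{1/31}$, and that $I_i$ is $\eta$-uniform. If $L\leq p^{\eta/3}$ and $f(I_i)\subseteq I_j$, then $f$ is standard.
\end{theorem}

\begin{proof}
Let $C$ be a value of $Ax^{k-1}$, and let
$$ \mathscr U=\{x\in I_i\;:\;Cx \text{ mod } p\in I_j\}. $$
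This set contains every $x\in I_i$ with $Ax^{k-1}\equiv C$, so $|\mathscr U|\geq N/(2L)$ by \eqref{equi}. Lemma \ref{line} applies and gives $C\equiv a/b$ mod $p$ with $\max(|a|,b)\leq3L$. It also shows that the pairs $(x,Cx \text{ mod } p)$ with $x\in\mathscr U$ differ by multiples of $n(b,a)$.

If $b\geq2$, then $\mathscr U$ lies in one class mod $bn$, and we let $Q$ consist of the elements of $I_i$ in another class mod $bn$. If $b=1$ and $|a|\geq2$, then $\mathscr U$ lies in an interval of length $p/2$, and we let $Q$ be the longer of the parts of $I_i$ on either side of it. In both cases $Q$ is a progression disjoint from $\mathscr U$ with $|Q|\geq N/(5L)$. Since $5L^2<p^\eta$, this contradicts \eqref{equi}.

So every value of $Ax^{k-1}$ is $\pm1$. Hence $A\equiv\pm1$ and $L\leq2$, that is, $f(x)=\pm x$ or $\pm x^{(p+1)/2}$. In the latter case \eqref{equi} shows that both $f(x)=x$ and $f(x)=p-x$ occur on $I_i$. Then $i\equiv j\equiv p-i$ mod $n$, and $n$ must be odd.
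\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{height}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{height}]
If $n<p^{1/31}$ and $p$ is large, then \eqref{old} holds and the result is \cite[Theorem 1.2]{PartI}. So suppose that $n\geq p^{1/31}$. In both (a) and (b) we then have \eqref{assume}. We check that $I_i$ and $I_j$ are $\eta$-uniform for some $\eta=\eta(\ve)>0$.

In case (a) we have $N\geq p^{1/4+\ve_1}$ with $\ve_1=\ve_1(\ve)>0$. Burgess's inequality \cite[Theorem 12.6]{IK} states that, for each fixed integer $\nu\geq1$, the sum of a nonprincipal character mod $p$ over $M$ consecutive integers is
$$ \ll_\nu M^{1-1/\nu}p^{(\nu+1)/(4\nu^2)}\log p. $$
A progression in $I$ is a dilate mod $p$ of an interval, so it suffices to take $M\leq N+1$ and $\nu>1/(4\ve_1)$.

In case (b) we have $N\geq hp^{\ve_1}$ with $\ve_1=\ve/(1+\ve)$. Under GRH every nonprincipal character $\chi'$ to a modulus $D$ satisfies
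$$ \sum_{1\leq y\leq Z}\chi'(y)\ll_{\tau}Z^{1/2}(DZ)^{\tau} $$
for each $\tau>0$, see \cite[Section 13.2]{MV}. By Theorem \ref{coset}, a progression $Q$ in $I_i$ or $I_j$ is a dilate mod $p$ of a progression of integers of size $O(hN)=o(p)$. We divide the latter by its greatest common divisor, separate the positive and negative terms, and detect its residue class using characters modulo its difference. The product of each of these with $\chi$ is nonprincipal. Hence
$$ \Big|\sum_{x\in Q}\chi(x)\Big|\leq(hN)^{1/2}p^{o(1)}\leq Np^{-\ve_1/2+o(1)}, $$
as required.

In either case Theorem \ref{coset} and \eqref{equi} give
$$ Np^{-o(1)}\leq\frac{N+1}{L}+Np^{-\eta}. $$
Thus $L\leq p^{o(1)}$, and Theorem \ref{bigd} shows that $f$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c_0$ is large enough, then $p\geq c_0n^{3/2}\log^4n$ implies both $p>p_0(1/6)$ and $p\geq n^{3/2}\log^4p$. Since $h\leq\sqrt n$, Theorem \ref{height}(a) applies with $\ve=1/6$.
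\end{proof}

\section{Proofs of Examples \ref{runs} and \ref{sidon}}\label{examples}

\begin{proof}[Proof of Example \ref{runs}]
The run spans a real interval of length $m-1\geq2p/n$, which contains $(tp/n,(t+1)p/n)$ for some integer $t$. As $y$ runs over the integers in this smaller interval, $x=ny-tp$ runs over $I_i$, where $i\equiv-tp$ mod $n$. So the Legendre symbol is constant on $I_i$. Therefore $x^{(p+1)/2}$ mod $p$ equals $x$ throughout $I_i$, or $p-x$ throughout $I_i$.
\end{proof}

\begin{proof}[Proof of Example \ref{sidon}]
Suppose that $x_1x_2\equiv x_3x_4$ mod $p$ with $x_a=i+ny_a\in I_i$, and put $q=y_1+y_2-y_3-y_4$. Then
$$ \frac{x_1x_2-x_3x_4}{n}=qi+n(y_1y_2-y_3y_4)=ep $$
for an integer $e$, where $|q|\leq2N$ and $|e|<N$. If $q=e=0$, the two pairs have the same sum and product and so coincide. Otherwise $h(i)\leq2N$.

For given $1\leq q\leq2N$, the congruence $qi\equiv ep$ mod $n$ requires $\gcd(q,n)\mid e$ and then has $\gcd(q,n)$ solutions $i$. Summing over $q$ and $|e|\leq2N$, we find that $O(N^2)=o(n)$ classes have $h(i)\leq2N$.
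\end{proof}

\end{document}
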